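\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}

\title{The independent arborescence problem\\ in acyclic digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arborescences are independent if, for each vertex, the paths leading to it from the roots are openly disjoint.
In this paper, we prove that an acyclic digraph has independent arborescences spanning prescribed convex sets if and only if every single vertex is reached by the required openly disjoint paths.
This answers a question arising from the work of Frank, Fujishige, Kamiyama, and Katoh, and extends Huck's theorem on spanning arborescences.
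We derive it from a more general theorem, in which the roots carry a matroid and each vertex $w$ may lie on $b(w)$ of the paths to any other vertex.
The general theorem also gives, for acyclic digraphs, vertex-disjoint counterparts of the matroid-based and reachability-based packing theorems.
We first present a polynomial-time algorithm which builds the arborescences from potentials obtained by weighted matroid intersection.
We then show that the arc sets of the packings are the bases of a matroid, so that a minimum-weight packing is found greedily.
Finally, we treat packings whose arcs are restricted by a further matroid.
\end{abstract}

\section{Introduction}
\label{SECintro}

Edmonds' disjoint branchings theorem \cite{Edm73} says that a digraph has $k$ arc-disjoint spanning arborescences rooted at $r$ as soon as each vertex is reached from $r$ by $k$ arc-disjoint paths.
Thus the path systems which Menger's theorem supplies for one vertex at a time can be organized into $k$ trees.
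Much of the later work on branchings asks how far this phenomenon extends.
The arborescences may be required to span reachable sets \cite{KKT09} or convex sets \cite{Fuj10}, and their roots may be constrained by a matroid \cite{DNS13,Kir16}.
Kakimura, Kamiyama, and Takizawa \cite{KKT18} extended the theorem to $b$-branchings, in which vertices have capacities on their indegrees.
They also showed that a greedy algorithm and the integer decomposition property survive this extension.

All of these theorems concern arc-disjointness.
Menger's theorem has a vertex version as well, but the corresponding theory of arborescences is much less developed.
Call a family of arborescences \emph{independent} if, for each vertex $v$, the paths from the roots to $v$ are openly disjoint.
Frank conjectured that $k$ independent spanning arborescences rooted at $r$ exist whenever each vertex is reached from $r$ by $k$ openly disjoint paths.
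Whitty \cite{Whi87} proved this for $k=2$.
Huck disproved it for every $k\ge3$ \cite{Huc95}, and proved it for all $k$ in acyclic digraphs \cite{Huc99}.

Acyclic digraphs are therefore the natural place to look for vertex-disjoint forms of the general packing theorems.
Frank, Fujishige, Kamiyama, and Katoh \cite{FFKK13} took up this problem for convex sets, and solved it under a small bound on the number of sets containing any one vertex.
The unrestricted problem is posed in the Egres Open collection \cite{Egres}.
The objective of this paper is to solve it, in the following form (the terms are defined in Section~\ref{SECpre}).

\begin{theorem}
\label{THMconvex}
Let $D=(V,A)$ be an acyclic digraph, let $r_1,\ldots,r_k\in V$ be not necessarily distinct, and let $U_1,\ldots,U_k\subseteq V$ be convex sets with $r_i\in U_i$.
Then, $D$ has independent arborescences $T_1,\ldots,T_k$ such that $T_i$ has root $r_i$ and vertex set $U_i$ if and only if, for each $v\in V$, there are pairwise openly disjoint paths from $r_i$ to $v$, one for each $i$ with $v\in U_i$.
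Such arborescences can be found in polynomial time.
\end{theorem}

Our main result, Theorem~\ref{THMmain}, is more general in three respects.
First, the roots carry a matroid, and each vertex is to be reached from a base of a prescribed set of roots.
This yields vertex-disjoint counterparts, for acyclic digraphs, of the theorems of Durand de Gevigney, Nguyen, and Szigeti \cite{DNS13} and of Kir\'aly \cite{Kir16}.
Second, each vertex $w$ has a capacity $b(w)$, which bounds the number of paths to any other vertex that may use $w$.
The case $b\equiv1$ is vertex-disjointness, and the case of large $b$ is arc-disjointness.
Third, the theorem determines all arc sets that decompose into such a packing.
They turn out to be the bases of a matroid.
Hence a minimum-weight packing is found by the greedy algorithm, and the associated polytope has the integer decomposition property.

Let us explain the idea of the proof.
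In an acyclic digraph, arc-disjointness is a local matter: each vertex distributes its entering arcs among the arborescences, and no choice affects the validity of another.
Independence is not local, since two paths which enter $v$ from different neighbors may meet far away from $v$.
We assign to each vertex a vector of potentials, with one coordinate for each root.
The potentials are arranged so that, along an arc of the arborescence with root $s$, no coordinate increases by more than the $s$-th one.
If the paths from $s$ and from $t$ to $v$ met at $w$, then the $s$-th and $t$-th coordinates would increase by the same amount between $w$ and $v$.
This cannot happen if the potentials are generic.
To construct them, each vertex distributes its entering arcs by solving a weighted matroid intersection problem whose costs are the potentials of its in-neighbors.
Its own potentials are a perturbed optimal dual solution.

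\medskip

We next describe related work.
For undirected graphs, Zehavi and Itai \cite{ZI89} conjectured that every $k$-connected graph has $k$ independent spanning trees with any given root.
The cases $k\le4$ are proved in \cite{IR88,CM88,ZI89,CLY06}.
Certifying independence by vertex orderings goes back to Itai and Rodeh \cite{IR88}, and Annexstein and Berman \cite{AB00} used embeddings in which each vertex has a neighbor in each of $k$ disjoint cones.
Our potentials are a certificate of the latter kind.
For the free matroid, the cones are the sectors of a tropical hyperplane, whose relation to the assignment problem is well known in tropical convexity \cite{DS04}.
What is new here is the inductive construction of such a certificate from dual solutions, which accommodates convex sets, matroids, and capacities at once.
Our method needs acyclicity, and we prove nothing about the conjecture of Zehavi and Itai.

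\medskip

The rest of the paper is organized as follows.
Section~\ref{SECpre} recalls two theorems on matroids and defines the packing problem.
Section~\ref{SECalgo} presents the algorithm and proves its correctness.
Section~\ref{SECpacking} derives the characterization, Theorem~\ref{THMconvex}, and the results on optimization.
Section~\ref{SECmatroid} deals with matroid-restricted packings, and Section~\ref{SECconcl} discusses the role of the assumptions.

\section{Preliminaries}
\label{SECpre}

Digraphs are finite and may have parallel arcs, and all paths are directed.
For a digraph $D=(V,A)$ and $v\in V$, let $\delta^-(v)$ be the set of arcs entering $v$.
The set $\{1,\ldots,k\}$ is denoted by $[k]$.
A set $U\subseteq V$ is \emph{convex} if every path with both ends in $U$ lies entirely in $U$.
An \emph{$s$-arborescence} is a subdigraph, not necessarily spanning, in which $s$ has indegree zero, every other vertex has indegree one, and every vertex is reachable from $s$.

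Two paths ending at $v$ are \emph{openly disjoint} if they are arc-disjoint and each common vertex is either $v$ or the initial vertex of both.
Arborescences $T_1,\ldots,T_k$ are \emph{independent} if, for each vertex $v$, the paths from the roots to $v$ in those $T_i$ which contain $v$ are pairwise openly disjoint.

We use two standard theorems on matroids; see \cite{Sch03} for both.
In algorithmic statements, matroids are given by independence oracles.
An \emph{independent transversal} of a family $(J_a)_{a\in F}$ is an injective map $\lambda$ on $F$ such that $\lambda(a)\in J_a$ for each $a\in F$ and $\lambda(F)$ is independent.

\begin{theorem}[Rado \cite{Rad42}, Perfect \cite{Per69}]
\label{THMrado}
Let $(J_a)_{a\in F}$ be a family of subsets of a matroid with rank function $\rho$.
The sets $F'\subseteq F$ for which $(J_a)_{a\in F'}$ has an independent transversal are the independent sets of a matroid on $F$.
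The rank of this matroid is
\[
\min_{X\subseteq F}\Bigl\{\rho\Bigl(\bigcup_{a\in X}J_a\Bigr)+|F\setminus X|\Bigr\}.
\]
\end{theorem}

\begin{theorem}[Frank \cite{Fra81}]
\label{THMsplit}
Let $\M_1$ and $\M_2$ be matroids on $E$, let $c\in\RR^E$, and let $Z$ be a common base of minimum $c$-cost.
Then, there are $c_1,c_2\in\RR^E$ with $c=c_1+c_2$ such that $Z$ is a base of $\M_i$ of minimum $c_i$-cost for $i=1,2$.
A minimum-cost common base can be found in polynomial time.
\end{theorem}

We now define our problem.
A \emph{rooted system} consists of
\begin{itemize}
\item an acyclic digraph $D=(V,A)$ and a positive integer vector $b\in\ZZ_{++}^V$,
\item a nonempty set $S\subseteq V$ of vertices of indegree zero, called \emph{roots}, and a loopless matroid $\M$ on $S$ with rank function $\rho$, and
\item a set $I(v)\subseteq S$ for each $v\in V$, with $I(s)=\{s\}$ for $s\in S$,
\end{itemize}
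subject to the following two conditions.
\begin{description}
\item[(C1)] For each $s\in S$, the set $U_s=\{v\in V\colon s\in I(v)\}$ is convex.
\item[(C2)] For each arc $(u,v)$, the set $I(u)\cap I(v)$ is a separator of $\M|I(u)$.
That is, every circuit contained in $I(u)$ lies in $I(v)$ or is disjoint from $I(v)$.
\end{description}
Condition (C2) is automatic when $\M$ is the free matroid.
Both conditions are automatic when $I(v)$ is the set of roots from which $v$ is reachable.

For $v\in V\setminus S$, a \emph{$b$-fan to $v$} is a family $(P_s)_{s\in B}$ of arc-disjoint paths such that $B$ is a base of $I(v)$, $P_s$ is a path from $s$ to $v$, and each vertex $w\ne v$ lies on at most $b(w)$ of the paths.
A \emph{$b$-independent packing} is a family $(T_s)_{s\in S}$ of arc-disjoint $s$-arborescences such that, for each $v\in V\setminus S$, the paths from the roots to $v$ in those $T_s$ which contain $v$ form a $b$-fan to $v$.
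Its \emph{arc set} is the union of the arc sets of the $T_s$.

The following notion records what a $b$-fan looks like at its end.
For $v\in V\setminus S$, a set $F_v\subseteq\delta^-(v)$ is \emph{feasible at $v$} if
\begin{description}
\item[(F1)] $|F_v|=\rho(I(v))$, and at most $b(u)$ arcs of $F_v$ have tail $u$ for each $u\in V$, and
\item[(F2)] the family $(I(u)\cap I(v))_{(u,v)\in F_v}$ has an independent transversal.
\end{description}
A set $F\subseteq A$ is \emph{feasible} if $F\cap\delta^-(v)$ is feasible at $v$ for every $v\in V\setminus S$.

\begin{lemma}
\label{LEMlast}
The last arcs of the paths of a $b$-fan to $v$ form a set feasible at $v$.
\end{lemma}

\begin{proof}
Condition (F1) is immediate.
Let $(u,v)$ be the last arc of $P_s$.
Since $s,v\in U_s$, (C1) gives $s\in I(u)\cap I(v)$.
Assigning $s$ to this arc proves (F2).
\end{proof}

\section{Potential algorithm}
\label{SECalgo}

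In this section, we show that every feasible set is the arc set of a $b$-independent packing.

\subsection{Key lemma}

Let $X\subseteq S$ and let $B$ be a base of $X$.
For $t\in X$, denote by $C(t,B)$ the unique minimal subset of $B$ spanning $t$.
It equals $\{t\}$ if $t\in B$, and it is nonempty because $\M$ is loopless.
We extend a vector $x\in\RR^B$ to $\hat x\in\RR^X$ by
\[
\hat x(t)=\max\{x(s)\colon s\in C(t,B)\}\qquad(t\in X).
\]

\begin{lemma}
\label{LEMspan}
If $t\in X$ is spanned by $J\subseteq X$, then $\hat x(t)\le\max\{\hat x(s)\colon s\in J\}$.
\end{lemma}

\begin{proof}
Let $\theta$ be the right-hand side, and let $B'=\{s\in B\colon x(s)\le\theta\}$.
Then $B'$ spans $J$, and hence spans $t$.
Thus $C(t,B)\subseteq B'$.
\end{proof}

The next lemma turns a strictly optimal transversal into potentials with a uniform margin.
This margin will allow us to make the potentials generic.

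\begin{lemma}
\label{LEMkey}
Let $X\subseteq S$, let $(B_a)_{a\in F}$ be a family of subsets of $X$ with $|F|=\rho(X)$, and let $x_a\in\RR^{B_a}$ for $a\in F$.
Define the cost of an independent transversal $\lambda$ as $\sum_{a\in F}x_a(\lambda(a))$.
Let $\eta>0$, and suppose that $\lambda$ is an independent transversal such that every other one costs at least $|F|\eta$ more than $\lambda$.
Put $B=\lambda(F)$.
Then, there is $y\in\RR^B$ such that
\begin{align}
\label{EQkey}
\hat y(t)-x_a(t)\le y(\lambda(a))-x_a(\lambda(a))-\eta
\qquad(a\in F,\ t\in B_a\setminus\{\lambda(a)\}).
\end{align}
\end{lemma}

\begin{proof}
Define two matroids on $E=\{(a,t)\colon a\in F,\ t\in B_a\}$.
A set is independent in $\M_1$ if its first coordinates are distinct.
It is independent in $\M_2$ if its second coordinates are distinct and form an independent set of $\M$.
Both matroids have rank $|F|$, and their common bases are the graphs of the independent transversals.
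Let $Z$ be the graph of $\lambda$, and set
\[
c(a,t)=\begin{cases}x_a(t)+\eta&((a,t)\in Z),\\ x_a(t)&(\text{otherwise}).\end{cases}
\]
By the assumption on $\lambda$, the set $Z$ is a common base of minimum $c$-cost.
Take $c_1$ and $c_2$ as in Theorem~\ref{THMsplit}, and define $y(\lambda(a))=c_2(a,\lambda(a))$ for $a\in F$.

Let $(a,t)\in E\setminus Z$.
If $s=\lambda(a')$ belongs to $C(t,B)$, then replacing $(a',s)$ by $(a,t)$ in $Z$ gives a base of $\M_2$.
Hence $y(s)\le c_2(a,t)$ for every $s\in C(t,B)$, that is, $\hat y(t)\le c_2(a,t)$.
Similarly, replacing $(a,\lambda(a))$ by $(a,t)$ gives a base of $\M_1$, and hence $c_1(a,t)\ge c_1(a,\lambda(a))$.
It follows that
\begin{align*}
\hat y(t)-x_a(t)
&\le c_2(a,t)-c(a,t)=-c_1(a,t)\\
&\le-c_1(a,\lambda(a))
= y(\lambda(a))-x_a(\lambda(a))-\eta.\qedhere
\end{align*}
\end{proof}

Note that \eqref{EQkey} is equivalent to the system of difference constraints
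\begin{align}
\label{EQdiff}
y(s)-y(\lambda(a))\le x_a(t)-x_a(\lambda(a))-\eta
\qquad(a\in F,\ t\in B_a\setminus\{\lambda(a)\},\ s\in C(t,B)).
\end{align}
Thus a solution $y$ can be computed as a vector of shortest-path distances.
If all right-hand sides are integer multiples of $\eta$, then so are these distances.

\subsection{Algorithm description}

A $b$-fan has at most $|S|$ paths, so we may assume that $b(v)\le|S|$ for each $v\in V$.
The pairs $(v,h)$ with $h\in[b(v)]$ are called the \emph{copies} of $v$.
The algorithm computes a base $B(v)$ of $I(v)$ for each vertex $v$, a label $\lambda(a)\in S$ for each $a\in F$, and a vector $x_p\in\RR^{B(v)}$ for each copy $p$ of $v$.
The entries of the vectors $x_p$ are called \emph{potentials}.

\begin{description}
\item[\textsc{Algorithm IA}.]
\item[Input.] A rooted system and a feasible set $F\subseteq A$.
\item[Output.] A $b$-independent packing with arc set $F$.
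\item[Step 1.]
For each $a\in F$, choose a copy $\partial a$ of the tail of $a$, so that distinct arcs with the same head receive distinct copies.
(This is possible by (F1).)
Set $\varepsilon:=1$ and $\kappa:=\lceil\log_2|S|\rceil$.
Execute Steps 2--4 for each $v\in V$, in a topological order.
\item[Step 2.]
Set $\eta:=2^{-\kappa}\varepsilon$.
If $v\in S$, then set $B(v):=\{v\}$ and $y:=0$, and go to Step~4.
\item[Step 3.]
Let $F_v=F\cap\delta^-(v)$.
For $a=(u,v)\in F_v$, put $B_a=B(u)\cap I(v)$, and let $x_a$ be the restriction of $x_{\partial a}$ to $B_a$.
Define $\lambda$ on $F_v$ to be a minimum-cost independent transversal of $(B_a)_{a\in F_v}$, and set $B(v):=\lambda(F_v)$.
Find a solution $y\in\RR^{B(v)}$ of \eqref{EQdiff} whose entries are integer multiples of $\eta$.
\item[Step 4.]
Enumerate the pairs $(p,s)$, where $p$ is a copy of $v$ and $s\in B(v)$, as $(p_1,s_1),\ldots,(p_N,s_N)$.
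Set
\[
x_{p_j}(s_j):=y(s_j)+2^{-j}\eta\quad(j\in[N]),
\qquad
\varepsilon:=2^{-N}\eta.
\]
\item[Step 5.]
After all vertices are processed, let $T_s$ have vertex set $\{v\in V\colon s\in B(v)\}$ and arc set $\{a\in F\colon\lambda(a)=s\}$.
Return $(T_s)_{s\in S}$.
\end{description}

For a copy $p$ of $v$, we write $\hat x_p$ for the extension of $x_p$ from $B(v)$ to $I(v)$.

\subsection{Correctness of the algorithm}

We first check that the steps can be carried out.

\begin{lemma}
\label{LEMgeneric}
Step 3 can always be executed.
Moreover, no nonempty sum of distinctly indexed potentials $x_p(s)$, taken with signs $\pm1$, is zero.
\end{lemma}

\begin{proof}
We use induction along the topological order.
Whenever the processing of a vertex begins, all potentials defined so far are integer multiples of $\varepsilon$, and hence of $\eta$.
The $j$-th potential defined in Step~4 is an odd multiple of $2^{-j}\eta$, whereas all potentials defined before it are even multiples of $2^{-j}\eta$.
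Considering the most recently defined term of a signed sum, we see that the sum is nonzero.

Now consider Step~3 for $v$, and let $a=(u,v)\in F_v$.
By (C2),
\begin{align}
\label{EQsep}
C(t,B(u))\subseteq B_a\qquad(t\in I(u)\cap I(v)).
\end{align}
Thus $B_a$ is a subset of $I(u)\cap I(v)$ which spans it.
Replacing each set $I(u)\cap I(v)$ by $B_a$ therefore does not change the rank formula of Theorem~\ref{THMrado}.
By (F2), the family $(B_a)_{a\in F_v}$ has an independent transversal, and by (F1) its image is a base of $I(v)$.

The copies $\partial a$ $(a\in F_v)$ are distinct.
Hence the difference between the costs of two distinct independent transversals is a nonempty signed sum of distinctly indexed potentials.
It is thus a nonzero multiple of $\varepsilon$.
Since $\varepsilon\ge|S|\eta\ge|F_v|\eta$, Lemma~\ref{LEMkey} applies to the optimal transversal with $X=I(v)$.
Therefore \eqref{EQdiff} has a solution, and it has one in multiples of $\eta$.
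\end{proof}

The following inequality is the certificate described in Section~\ref{SECintro}.

\begin{lemma}
\label{LEMarc}
Let $a=(u,v)\in F$, $s=\lambda(a)$, and $p=\partial a$, and let $q$ be any copy of $v$.
Then,
\[
\hat x_q(t)-\hat x_p(t)\le x_q(s)-x_p(s)\qquad(t\in I(u)\cap I(v)).
\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $\Delta$, and let $y$ and $\eta$ be the values used for $v$.
For $t=s$ we have equality.
By Step~4, each entry of $x_q$ exceeds the corresponding entry of $y$ by an amount between $0$ and $\eta$.
For $t\in B_a\setminus\{s\}$, it then follows from \eqref{EQkey} that
\[
\hat x_q(t)-x_p(t)\le\hat y(t)+\eta-x_p(t)\le y(s)-x_p(s)\le\Delta.
\]
Thus the claim holds for all $t\in B_a$.

For a general $t\in I(u)\cap I(v)$, let $J=C(t,B(u))$.
By \eqref{EQsep}, we have $J\subseteq B_a\subseteq I(v)$.
Since $J$ spans $t$, Lemma~\ref{LEMspan} yields
\[
\hat x_q(t)\le\max_{t'\in J}\hat x_q(t')\le\max_{t'\in J}x_p(t')+\Delta=\hat x_p(t)+\Delta.\qedhere
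\]
\end{proof}

\begin{theorem}
\label{THMalgo}
Algorithm IA returns a $b$-independent packing with arc set $F$ in polynomial time.
\end{theorem}

\begin{proof}
Let $v\in V\setminus S$ and $s\in B(v)$.
Exactly one arc $(u,v)\in F$ has label $s$, and it satisfies $s\in B(u)$.
Since $D$ is acyclic, following such arcs backward leads to a root, which must be $s$.
Thus each $T_s$ is an $s$-arborescence, and their arc sets partition $F$.

Fix $v\in V\setminus S$ and a copy $q$ of $v$.
For $s\in B(v)$, let $P_s$ be the path from $s$ to $v$ in $T_s$.
These paths are arc-disjoint, and $B(v)$ is a base of $I(v)$.
Suppose that a vertex $w\ne v$ lies on more than $b(w)$ of them.
Then, there are distinct $s,t\in B(v)$ such that the arcs by which $P_s$ and $P_t$ leave $w$ are assigned the same copy $p$ of $w$.
Note that $s,t\in B(w)$.

Let $a_1,\ldots,a_\ell$ be the arcs of $P_s$ from $w$ to $v$.
Put $p_{i-1}=\partial a_i$ for $i\in[\ell]$ and $p_\ell=q$, so that $p_0=p$ and $p_i$ is a copy of the head of $a_i$.
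Since $w,v\in U_t$, (C1) shows that both ends of every $a_i$ belong to $U_t$.
Hence Lemma~\ref{LEMarc} gives
\[
\hat x_{p_i}(t)-\hat x_{p_{i-1}}(t)\le x_{p_i}(s)-x_{p_{i-1}}(s)\qquad(i\in[\ell]).
\]
Summing these inequalities and using $t\in B(w)\cap B(v)$, we obtain
\[
x_q(t)-x_p(t)\le x_q(s)-x_p(s).
\]
The same argument applied to $P_t$ gives the reverse inequality.
Therefore
\[
x_q(s)-x_q(t)-x_p(s)+x_p(t)=0,
\]
which contradicts Lemma~\ref{LEMgeneric}.
Thus $(P_s)_{s\in B(v)}$ is a $b$-fan to $v$.

Each vertex requires one weighted matroid intersection and one shortest-path computation, so it remains to bound the sizes of the numbers.
Each vertex divides $\varepsilon$ by at most $2^{\kappa+|S|^2}$.
If the existing potentials are at most $L$ in absolute value, then the shortest-path solution of \eqref{EQdiff} is at most $|S|(2L+1)$ in absolute value.
Hence all numbers have $\mathrm{O}(|V||S|^2)$ bits.
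\end{proof}

\section{Packing independent arborescences}
\label{SECpacking}

\subsection{Characterizing theorem}

For $v\in V$, let $\Gamma(v)$ be the set of in-neighbors of $v$.
For $u\in\Gamma(v)$, let $m(u,v)$ be the number of arcs from $u$ to $v$.
Our main theorem is as follows.

\begin{theorem}
\label{THMmain}
For a rooted system, the following are equivalent.
\begin{description}
\item[(a)] There is a $b$-independent packing.
\item[(b)] There is a $b$-fan to each $v\in V\setminus S$.
\item[(c)] For each $v\in V\setminus S$ and each $W\subseteq\Gamma(v)$,
\[
\rho\Bigl(I(v)\cap\bigcup_{u\in W}I(u)\Bigr)+\sum_{u\in\Gamma(v)\setminus W}\min\{b(u),m(u,v)\}\ge\rho(I(v)).
\]
\end{description}
Moreover, a set $F\subseteq A$ is the arc set of a $b$-independent packing if and only if it is feasible.
\end{theorem}

\begin{proof}
The last assertion follows from Lemma~\ref{LEMlast} and Theorem~\ref{THMalgo}.
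Clearly, (a) implies (b).
By Lemma~\ref{LEMlast}, (b) implies that a feasible set exists, which in turn implies (a).

It remains to show that a set feasible at $v$ exists if and only if the inequalities in (c) hold for $v$.
Consider the family containing $\min\{b(u),m(u,v)\}$ members equal to $I(u)\cap I(v)$ for each $u\in\Gamma(v)$.
A set feasible at $v$ exists exactly when some $\rho(I(v))$ members of this family have an independent transversal.
In the rank formula of Theorem~\ref{THMrado}, the minimum is attained by a subfamily which contains either all or none of the members associated with each $u$.
This gives (c).
\end{proof}

Taking $I(v)$ to be the set of roots from which $v$ is reachable, and $b\equiv1$, we obtain the following.

\begin{corollary}
\label{CORreach}
Let $D=(V,A)$ be an acyclic digraph, let $S$ be a set of vertices of indegree zero, and let $\M$ be a loopless matroid on $S$.
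For $v\in V$, let $I(v)$ be the set of vertices in $S$ from which $v$ is reachable.
Then, there are independent $s$-arborescences $T_s$ $(s\in S)$ such that $\{s\in S\colon v\in V(T_s)\}$ is a base of $I(v)$ for each $v\in V$ if and only if each $v\in V$ is reached from some base of $I(v)$ by openly disjoint paths.
\end{corollary}

Corollary~\ref{CORreach} is the vertex-disjoint counterpart, for acyclic digraphs, of the theorem of Kir\'aly \cite{Kir16}.
It corresponds to the theorem of \cite{DNS13} when $I(v)$ spans $\M$ for every $v\in V\setminus S$, and to that of \cite{KKT09} when $\M$ is free.

\subsection{Arborescences spanning convex sets}

In Theorem~\ref{THMconvex}, the roots may coincide and may have entering arcs.
We handle this by a small modification of the digraph.

\begin{proof}[Proof of Theorem~\ref{THMconvex}]
Necessity is clear.
Assume that the required paths exist for every vertex.
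In particular, every vertex of $U_i$ is reachable from $r_i$.
For $v\in V$ and $a=(u,v)\in A$, define
\[
K(v)=\{i\in[k]\colon v\in U_i\setminus\{r_i\}\},\qquad
K(a)=\{i\in K(v)\colon r_i=u\}.
\]
Construct an acyclic digraph $D'$ from $D$ as follows.
Add new vertices $s_1,\ldots,s_k$.
Replace each arc $a=(u,v)$ with $K(a)\ne\emptyset$ by a new vertex $z_a$, the arc $(z_a,v)$, and the arcs $(s_i,z_a)$ for $i\in K(a)$.
Let $\M$ be the free matroid on $S=\{s_1,\ldots,s_k\}$, let $b\equiv1$, and set
\[
I(v)=\{s_i\colon i\in K(v)\}\quad(v\in V),\qquad
I(z_a)=\{s_i\colon i\in K(a)\}.
\]

We check that this is a rooted system.
Condition (C2) is trivial.
For (C1), consider a path of $D'$ with both ends in $U_{s_i}$.
New vertices can occur only at its beginning.
If there are any, then they belong to $U_{s_i}$, and so does the vertex following them.
The remaining part, if nonempty, is a path of $D$ with both ends in $U_i\setminus\{r_i\}$.
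It lies in $U_i$ by convexity.
It avoids $r_i$, because its first vertex is reachable from $r_i$ and $D$ is acyclic.
Thus (C1) holds.

Next, we find a feasible set.
At $z_a$, the set of all entering arcs is feasible.
Let $v\in V$, take openly disjoint paths $P_i$ from $r_i$ to $v$ for $i\in K(v)$, and let $a_i=(u_i,v)$ be the last arc of $P_i$.
We choose an arc of $D'$ for each $i$.
\begin{itemize}
\item Suppose that $K(a_i)\ne\emptyset$.
Then $u_i=r_j$ for some $j\in K(v)$.
Since $u_i$ lies on both $P_i$ and $P_j$, it is the initial vertex of $P_i$.
Hence $s_i\in I(z_{a_i})$, and we choose $(z_{a_i},v)$.
\item Suppose that $K(a_i)=\emptyset$.
Then $u_i\ne r_i$, and $u_i\in U_i$ by convexity.
Hence $s_i\in I(u_i)$, and we choose $a_i$.
\end{itemize}
The chosen arcs have distinct tails, because the paths are openly disjoint.
Thus they form a set feasible at $v$.

By Theorem~\ref{THMalgo}, $D'$ has a $b$-independent packing $(T'_i)_{i\in[k]}$.
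Obtain $T_i$ from $T'_i$ by replacing each arc $(z_a,v)$ with $a$, deleting the new vertices, and adding $r_i$.
Then $T_i$ is an $r_i$-arborescence with vertex set $U_i$, and $T_1,\ldots,T_k$ are arc-disjoint.

Finally, let $v\in U_i\cap U_j$ with $i\ne j$, and let $w\ne v$ be a common vertex of the paths to $v$ in $T_i$ and $T_j$.
Since $b\equiv1$, the vertex $w$ is not internal to both paths, so we may assume that $w=r_i$.
Suppose that $w\ne r_j$.
Then the path in $T_j$ leaves $w$ by an arc $a=(w,v')$ of $D'$, and hence $K(a)=\emptyset$.
On the other hand, $v'$ lies on a path from $r_i$ to $v$, so $v'\in U_i\setminus\{r_i\}$ and $i\in K(a)$, a contradiction.
Therefore $w=r_i=r_j$, and $T_1,\ldots,T_k$ are independent.

A feasible set of $D'$ can be found by a bipartite matching computation at each vertex, and Algorithm IA runs in polynomial time.
\end{proof}

\subsection{Greedy algorithm and integer decomposition property}

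Although independence is a condition on entire paths, the arc sets of the packings have the simplest possible structure.

\begin{theorem}
\label{THMmatroid}
If a rooted system has a $b$-independent packing, then the arc sets of its $b$-independent packings are the bases of a matroid on $A$.
Independence in this matroid can be tested in polynomial time.
\end{theorem}

\begin{proof}
Let $v\in V\setminus S$.
Associate the set $I(u)\cap I(v)$ with each copy of each $u\in\Gamma(v)$.
By Theorem~\ref{THMrado}, this family defines a matroid on these copies.
Now associate with each arc $(u,v)$ the set of copies of $u$, and apply Theorem~\ref{THMrado} to that matroid.
We obtain a matroid $\M_v$ on $\delta^-(v)$.
A set is independent in $\M_v$ exactly when it has at most $b(u)$ arcs with tail $u$ for each $u$ and satisfies (F2).
This can be tested by matroid intersection.

An independent set of $\M_v$ has at most $\rho(I(v))$ arcs, and it is feasible at $v$ if and only if it has exactly that many.
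Since a set feasible at $v$ exists, the sets feasible at $v$ are the bases of $\M_v$.
By Theorem~\ref{THMmain}, the direct sum of the matroids $\M_v$ is the desired matroid.
\end{proof}

Recall that a polytope $P$ has the \emph{integer decomposition property} if, for each positive integer $k$, every integer vector in $kP$ is a sum of $k$ integer vectors in $P$.
Matroid base polytopes have this property (see \cite{Sch03}).

\begin{corollary}
Suppose that a rooted system has a $b$-independent packing, and let $c\in\RR^A$.
Then, a $b$-independent packing of minimum $c$-weight is found by the matroid greedy algorithm followed by Algorithm IA.
The convex hull of the characteristic vectors of the arc sets of $b$-independent packings has the integer decomposition property.
\end{corollary}

The weights are only compared with one another, and Algorithm IA does not use them.
Hence the whole procedure is strongly polynomial.

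\section{Matroid-restricted packings}
\label{SECmatroid}

In the matroid-restricted $b$-branchings of \cite{KKT18}, the arcs entering each vertex must be independent in a given matroid.
Theorem~\ref{THMmatroid} allows us to impose such a restriction on our packings, and even to use an arbitrary matroid $\N$ on $A$.
Call a $b$-independent packing \emph{$\N$-restricted} if its arc set is independent in $\N$.

\begin{theorem}
Suppose that a rooted system has a $b$-independent packing.
Let $\mu$ be the rank function of the matroid in Theorem~\ref{THMmatroid}, and let $\nu$ be that of $\N$.
Then, an $\N$-restricted $b$-independent packing exists if and only if
\[
\mu(F)+\nu(A\setminus F)\ge\sum_{v\in V\setminus S}\rho(I(v))\qquad(F\subseteq A).
\]
If one exists, then one of minimum weight can be found in polynomial time.
\end{theorem}

\begin{proof}
The right-hand side equals $\mu(A)$.
By Theorem~\ref{THMmatroid}, the arc sets of $\N$-restricted packings are the common independent sets of size $\mu(A)$ of the two matroids.
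The condition is thus that of Edmonds' matroid intersection theorem (see \cite{Sch03}).
A minimum-weight such set is found by weighted matroid intersection, and Algorithm IA decomposes it.
\end{proof}

\section{Concluding remarks}
\label{SECconcl}

We have shown that, in acyclic digraphs, the packing theorems for convex sets, reachable sets, and matroids on the roots all remain valid under vertex capacities.
None of the three assumptions on a rooted system can simply be dropped.
For acyclicity, this is shown by the counterexamples of Huck \cite{Huc95}.

For (C1), take the free matroid on two roots $s,t$, let $b\equiv1$, and consider the arcs
\[
(s,u),\ (t,u),\ (s,u'),\ (t,u'),\ (u,z),\ (u',z),\ (u,v),\ (z,v),\ (u',v'),\ (z,v').
\]
Let $I(z)=\{s\}$, and let $I(w)=\{s,t\}$ for $w\in\{u,u',v,v'\}$.
Each vertex other than $s$ and $t$ has a $b$-fan whose paths lie in the respective sets $U_s$ and $U_t$.
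In a packing, however, $T_t$ must contain $(u,v)$ and $(u',v')$, and so $T_s$ must contain $(z,v)$ and $(z,v')$.
If $T_s$ enters $z$ from $u$, then the two paths to $v$ meet at $u$.
Otherwise, the two paths to $v'$ meet at $u'$.

For (C2), let the roots $s,t$ be parallel in $\M$, and consider the arcs $(s,u)$, $(t,u)$, $(u,v)$, and $(u,v')$.
Let $I(u)=\{s,t\}$, $I(v)=\{s\}$, and $I(v')=\{t\}$.
Then (C1) and condition (b) of Theorem~\ref{THMmain} hold.
No packing exists, since $u$ may belong to only one of the two arborescences.

We finally remark that the argument in the proof of Theorem~\ref{THMalgo} which bounds the number of paths through a vertex uses only convexity, Lemma~\ref{LEMarc}, and the genericity of the potentials.
The topological order serves to construct the arborescences and the potentials.
It would be interesting to know whether such potentials exist in every $k$-connected undirected graph, or in every digraph whose rooted connectivity is sufficiently large compared with the number of arborescences.

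\end{document}
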